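\documentclass[12pt,reqno]{amsart}

\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\SSS}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the $L^p$-Sobolev pullback theorem]{On the pullback of distributions with prescribed $L^p$-Sobolev microregularity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

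\frenchspacing

\begin{abstract}
We give a short proof of the theorem of Pilipovi\'c, Prangoski and Tuti\'c on the continuity of the pullback $f^*:\DD'^{r_2,p}_L(U)\rightarrow\DD'^{r_1,p}_{f^*L}(O)$, $1<p<\infty$, between spaces of distributions whose $L^p$-Sobolev wave front sets lie in given closed conic sets. A cut-off in frequency reduces the theorem to an inequality between ordinary Sobolev norms, which we prove directly. The argument uses neither the pseudo-differential calculus nor a normal form for $f$. In place of constant rank $k$, it only requires the rank of $f$ to be at least $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $O\subseteq\RR^m$ and $U\subseteq\RR^n$ be open and let $f:O\rightarrow U$ be smooth. The composition $f^*u:=u\circ f$ makes sense for every smooth $u$, but for a distribution it requires a condition on the singularities. H\"ormander \cite[Theorem 8.2.4]{hor} defined it when $WF(u)$ lies in a closed conic set $L$ which avoids the set of normals $\mathcal{N}_f$ of $f$, and he proved that it is sequentially continuous. Brouder, Dang and H\'elein \cite{BDH} obtained continuity in a suitable locally convex topology. For wave front sets of finite order, restriction to hypersurfaces is treated in \cite[Proposition B.7]{JS} in the $L^2$-Sobolev scale, and pullback by imbeddings in \cite{DRS} in the scale $B^s_{\infty,\infty}$. Pilipovi\'c and Prangoski \cite[Theorem 3.21]{PP} proved the continuity of $f^*$ in the $L^2$-Sobolev scale for general $f$, with a smaller loss of regularity when the rank is constant. The $L^p$ case, $1<p<\infty$, is the main theorem of Pilipovi\'c, Prangoski and Tuti\'c \cite[Theorem 4.4]{PPT}. Denote by $\DD'^{r,p}_L(U)$ the space of distributions whose $L^p$-Sobolev wave front set of order $r$ lies in $L$. Their theorem says that, if $f$ has constant rank $k\geq1$ and $L\cap\mathcal{N}_f=\emptyset$, then $f^*$ has a unique continuous extension $\DD'^{r_2,p}_L(U)\rightarrow\DD'^{r_1,p}_{f^*L}(O)$ provided that both $r_2$ and $r_2-r_1$ exceed $(n-k)/p$; for a submersion, $r_2\geq r_1$ is enough. They first establish invariance under diffeomorphisms and use the constant rank theorem to make $f$ linear. Projections and imbeddings are then treated separately, by duality, conic decompositions from \cite{PP}, the symbolic calculus and the Lizorkin--Marcinkiewicz multiplier theorem.

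The purpose of this article is to give a simpler proof; see Theorem \ref{thm-main}. After localising, we split $u$ into two parts by one Fourier multiplier. The first part belongs to $W^{r_2,p}(\RR^n)$, so we may forget about directions and estimate its pullback in $W^{r_1,p}$. The second part is a superposition of plane waves whose pullbacks decrease rapidly in the seminorm under consideration, so the triangle inequality suffices for it. The resulting estimate, Lemma \ref{lem-split}, treats all maps and both kinds of seminorms of the target space at once. Applied to the identity map, it also gives the density of smooth functions. What remains is an inequality between ordinary Sobolev norms, Lemma \ref{lem-sob}, which we derive from H\"older's inequality and the chain rule. Beyond the basic theory of distributions and Sobolev spaces, we only use Mikhlin's theorem and complex interpolation. We assume no trace theorem and no result of \cite{PP,PPT}. Since $f$ is never brought to a normal form, a lower bound on its rank is all that is needed. We do not discuss the results of \cite{PPT} for more general Banach spaces.

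The individual devices have precedents. Separating a cone of frequencies on which the phase is non-stationary is the idea of H\"ormander's proof of \cite[Theorem 8.2.4]{hor}, and it is classical to view a microlocally Sobolev distribution as a Sobolev function plus a microlocally smooth one \cite{DH}. The closest earlier argument is the proof of \cite[Theorem 4.2]{PPT}, where the same frequency cut-off is made for local diffeomorphisms. Our observation is that it can be made for $f$ itself, after which no microlocal work is left. Proving change of variables estimates by the chain rule and interpolation is standard; see \cite[Section 2.3.5]{martini} for Besov spaces and maps of constant rank. The heat kernel formula for the Bessel potentials is taken from \cite[Chapter V, Section 3]{stein} and is also used in \cite{PPT}.

\section{Preliminaries}

The exponent $p\in(1,\infty)$ is fixed, $q$ is its conjugate, and $C$ denotes a constant which may change from line to line. We write $\FF v(\xi):=\int e^{-ix\xi}v(x)dx$, $a(D)v:=\FF^{-1}(a\FF v)$, $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$ and $\RR_+:=(0,\infty)$. A function $w$ is \textit{rapidly decreasing} if $\langle\cdot\rangle^Nw$ is bounded for all $N$. The space $\DD'(U)$ carries the strong topology, given by the seminorms $\sup_{\theta\in B}|\langle u,\theta\rangle|$ with $B$ bounded in $\DD(U)$; it is complete. Compactly supported functions and distributions are extended by zero. We fix $\rho\in\DD(\RR^n)$ with integral $1$ and set $\rho_j:=j^n\rho(j\,\cdot)$, $j\in\ZZ_+$.

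For a smooth $f:O\rightarrow U$ and a closed conic subset $L$ of $U\times(\RR^n\backslash\{0\})$, put
\begin{align*}
\mathcal{N}_f&:=\{(f(x),\eta)\,|\, x\in O,\ \eta\in\RR^n,\ {}^tf'(x)\eta=0\},\\
f^*L&:=\{(x,{}^tf'(x)\eta)\,|\, x\in O,\ (f(x),\eta)\in L\}.
\end{align*}
If $L\cap\mathcal{N}_f=\emptyset$, then $f^*L$ is closed and conic in $O\times(\RR^m\backslash\{0\})$.\footnote{Let $(f(x_j),\eta_j)\in L$ and $(x_j,{}^tf'(x_j)\eta_j)\rightarrow(x,\xi)\in O\times(\RR^m\backslash\{0\})$. If the $\eta_j$ were unbounded, a limit point of $(f(x_j),\eta_j/|\eta_j|)$ would lie in $L\cap\mathcal{N}_f$. So they have a limit point $\eta$. It satisfies ${}^tf'(x)\eta=\xi$, hence $\eta\neq0$ and $(f(x),\eta)\in L$.}

For $r\in\RR$, $W^{r,p}(\RR^n)$ is the Banach space of all $v\in\SSS'(\RR^n)$ with $\langle D\rangle^rv\in L^p(\RR^n)$, normed by $\|v\|_{r,p}:=\|\langle D\rangle^rv\|_{L^p}$. These spaces decrease as $r$ grows, with continuous inclusions, and they contain $\SSS(\RR^n)$ continuously and densely. Multiplication by a test function is bounded on each of them, and $\rho_j*v\rightarrow v$ in $W^{r,p}(\RR^n)$ for $v\in W^{r,p}(\RR^n)$. We use two classical theorems.

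The first is Mikhlin's theorem \cite[Theorem 6.1.6]{BL}: if $a$ is smooth and $\langle\cdot\rangle^{|\alpha|}\partial^{\alpha}a$ is bounded for every $\alpha$, then $a(D)$ is bounded on $L^p(\RR^n)$, hence on every $W^{r,p}(\RR^n)$. Applied to $\langle\xi\rangle^{-1}$ and $\xi_l\langle\xi\rangle^{-1}$, it gives the equivalence of norms
\begin{equation}\label{eq-norms}
\|v\|_{r+1,p}\asymp\|v\|_{r,p}+\sum_{l=1}^n\|\partial_lv\|_{r,p},\quad r\in\RR.
\end{equation}
The second is the complex interpolation formula \cite[Theorem 6.4.5]{BL}
\begin{equation}\label{eq-interp}
[W^{r,p}(\RR^n),W^{r+1,p}(\RR^n)]_{t}=W^{r+t,p}(\RR^n),\quad r\in\RR,\ 0<t<1.
\end{equation}

\subsection{$L^p$-Sobolev wave front sets}

Our definitions are those of \cite{PPT}. Let $\XX(\RR^n)$ consist of all $\psi\in\mathcal{C}^{\infty}(\RR^n)$ such that $\psi(\lambda\xi)=\psi(\xi)$ for $\lambda>1$ and all sufficiently large $|\xi|$. For such $\psi$, the operator $\psi(D)$ is continuous on $\SSS(\RR^n)$, on $\SSS'(\RR^n)$ and, by Mikhlin's theorem, on $W^{r,p}(\RR^n)$. Let $\XX_0(\RR^n)$ consist of the elements of $\XX(\RR^n)$ which vanish near $0$. For $\chi\in\XX_0(\RR^n)$, the cone
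\[
G_{\chi}:=\{0\}\cup\RR_+\supp\chi
\]
is closed, being generated by a compact set which does not contain $0$.

Let $u\in\DD'(U)$. A point $(x,\xi)\in U\times(\RR^n\backslash\{0\})$ lies outside $WF^{r,p}(u)$ if $\psi(D)(\phi u)\in W^{r,p}(\RR^n)$ for some $\phi\in\DD(U)$ with $\phi(x)\neq0$ and some nonnegative $\psi\in\XX(\RR^n)$ which, outside a bounded set, equals $1$ on an open cone containing $\xi$.

\section{The space $\DD'^{r,p}_L$ and a splitting inequality}

Let $L$ be closed and conic in $U\times(\RR^n\backslash\{0\})$. We call $(\varphi,\chi)\in\DD(U)\times\XX_0(\RR^n)$ an \textit{$L$-admissible pair} if $(\supp\varphi\times\supp\chi)\cap L=\emptyset$. The space
\[
\DD'^{r,p}_L(U):=\{u\in\DD'(U)\,|\, WF^{r,p}(u)\subseteq L\}
\]
is topologised by the seminorms of $\DD'(U)$ and the seminorms $\|\chi(D)(\varphi u)\|_{r,p}$, where $(\varphi,\chi)$ is $L$-admissible. We check in Proposition \ref{prop-space} that the latter are finite.

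To handle the two kinds of seminorms together, we consider pairs $(\mathfrak{q},G)$ of either of the following types:
\begin{itemize}
\item[$(a)$] $\mathfrak{q}(g)=\sup_{\theta\in B}|\langle g,\theta\rangle|$ and $G=\{0\}$, where $B$ is bounded in $\DD(\RR^m)$;
\item[$(b)$] $\mathfrak{q}(g)=\|\chi(D)g\|_{r_1,p}$ and $G=G_{\chi}$, where $\chi\in\XX_0(\RR^m)$.
\end{itemize}
In both cases $\mathfrak{q}$ is a continuous seminorm on $W^{r_1,p}(\RR^m)$ and $G$ is a closed cone in $\RR^m$.

\begin{lemma}\label{lem-split}
Let $f:O\rightarrow\RR^n$ be smooth and let $\varphi\in\DD(O)$ and $r_1,r_2\in\RR$ satisfy
\begin{equation}\label{eq-sob}
\|\varphi f^*v\|_{r_1,p}\leq C\|v\|_{r_2,p},\quad v\in\SSS(\RR^n).
\end{equation}
Let $(\mathfrak{q},G)$ be of type $(a)$ or $(b)$, let $V$ be a closed cone in $\RR^n$ such that
\begin{equation}\label{eq-cone}
{}^tf'(x)\eta\notin G,\quad x\in\supp\varphi,\ \eta\in V\backslash\{0\},
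\end{equation}
and let $\psi\in\XX(\RR^n)$ equal $1$ outside the union of $V$ and a bounded set. Then there is a continuous rapidly decreasing function $w\geq0$ such that
\begin{equation}\label{eq-split}
\mathfrak{q}(\varphi f^*v)\leq C\|\psi(D)v\|_{r_2,p}+\int_{\RR^n}w(\eta)|\FF v(\eta)|d\eta,\quad v\in\SSS(\RR^n).
\end{equation}
\end{lemma}

\begin{proof}
Set $e_{\eta}(x):=\varphi(x)e^{if(x)\eta}$. The map $\eta\mapsto e_{\eta}$ is continuous into $\SSS(\RR^m)$, and each Schwartz seminorm of $e_{\eta}$ grows at most polynomially. By Fourier inversion,
\[
\varphi f^*v=\varphi f^*(\psi(D)v)+\frac{1}{(2\pi)^n}\int_{\RR^n}(1-\psi(\eta))\FF v(\eta)\,e_{\eta}\,d\eta,
\]
where the integral converges absolutely in $W^{r_1,p}(\RR^m)$. Apply $\mathfrak{q}$ and use \eqref{eq-sob} for the first term. This gives \eqref{eq-split} with the continuous function $w(\eta):=|1-\psi(\eta)|\,\mathfrak{q}(e_{\eta})$. It remains to see that $\mathfrak{q}(e_{\eta})$ decreases rapidly on $V$.

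Let $\Phi(x):=f(x)\eta-x\xi$. By \eqref{eq-cone}, $\nabla\Phi(x)={}^tf'(x)\eta-\xi$ does not vanish when $x\in\supp\varphi$ and $(\xi,\eta)\in(G\times V)\backslash\{0\}$. By compactness and homogeneity, the vector field $X:=|\nabla\Phi|^{-2}\nabla\Phi$ and each of its $x$-derivatives are $O((|\xi|+|\eta|)^{-1})$ on this set. Since $e^{i\Phi}=-iX\cdot\nabla e^{i\Phi}$, integrating by parts $N$ times when $|\xi|+|\eta|\geq1$ yields
\[
|\FF(\theta e_{\eta})(\xi)|\leq C_N(1+|\xi|+|\eta|)^{-N}\max_{|\alpha|\leq N}\sup_{\supp\varphi}|\partial^{\alpha}\theta|,\quad \xi\in G,\ \eta\in V,
\]
for all $\theta\in\mathcal{C}^{\infty}(\RR^m)$ and $N\in\NN$. In case $(a)$, take $\xi=0$ and $\theta\in B$. In case $(b)$, take $\theta(x)=x^{\beta}$ to get the same decay for $\partial^{\beta}\FF e_{\eta}$ on $G\supseteq\supp\chi$. Thus every Schwartz seminorm of $\chi\FF e_{\eta}$ decreases rapidly for $\eta\in V$, and so does $\|\chi(D)e_{\eta}\|_{r_1,p}$.
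\end{proof}

The next facts are known \cite[Lemma 3.1, Propositions 3.6 and 3.7]{PPT}. We deduce them from Lemma \ref{lem-split} with $f$ the identity.

\begin{proposition}\label{prop-space}
A distribution $u\in\DD'(U)$ belongs to $\DD'^{r,p}_L(U)$ if and only if $\chi(D)(\varphi u)\in W^{r,p}(\RR^n)$ for all $L$-admissible $(\varphi,\chi)$. The space $\DD'^{r,p}_L(U)$ is complete and $\mathcal{C}^{\infty}(U)$ is sequentially dense in it.
\end{proposition}

\begin{proof}
For $\chi\in\XX_0(\RR^n)$ and $\psi\in\XX(\RR^n)$, write $\chi\prec\psi$ if, outside a bounded set, $\psi=1$ on an open cone $\Gamma\subseteq\RR^n\backslash\{0\}$ containing $\supp\chi$. If $\chi\prec\psi$, $\varphi\in\DD(\RR^n)$, $v\in\EE'(\RR^n)$ and $\psi(D)v\in W^{r,p}(\RR^n)$, then
\begin{equation}\label{eq-moll}
\chi(D)(\varphi v)\in W^{r,p}(\RR^n)\quad\mbox{and}\quad \|\chi(D)(\varphi(\rho_j*v-v))\|_{r,p}\rightarrow0.
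\end{equation}
Indeed, Lemma \ref{lem-split} with $f=\operatorname{Id}$, $r_1=r_2=r$ and $V=\RR^n\backslash\Gamma$ gives
\begin{multline*}
\|\chi(D)(\varphi((\rho_j-\rho_l)*v))\|_{r,p}\leq C\|(\rho_j-\rho_l)*\psi(D)v\|_{r,p}\\
+\int_{\RR^n}w(\eta)|\FF\rho(\eta/j)-\FF\rho(\eta/l)||\FF v(\eta)|d\eta.
\end{multline*}
Both terms tend to $0$ as $j,l\rightarrow\infty$, the second by dominated convergence, as $\FF v$ has polynomial growth. So $\chi(D)(\varphi(\rho_j*v))$ is a Cauchy sequence in $W^{r,p}(\RR^n)$. Its limit in $\SSS'(\RR^n)$ is $\chi(D)(\varphi v)$, which proves \eqref{eq-moll}.

The ``if'' part of the first assertion follows from the definition of $WF^{r,p}(u)$, because $L$ is closed. Conversely, let $u\in\DD'^{r,p}_L(U)$, let $(\varphi,\chi)$ be $L$-admissible and let $x\in\supp\varphi$. The definition of $WF^{r,p}(u)$ and a partition of unity near the compact set $G_{\chi}\cap\mathbb{S}^{n-1}$ give a finite decomposition $\chi=\sum_l\chi_l$ with $\chi_l\prec\psi_l$ and $\psi_l(D)(\phi_lu)\in W^{r,p}(\RR^n)$, where $\phi_l\in\DD(U)$ and $\phi_l(x)\neq0$. If $\theta\in\DD(U)$ is supported in the neighbourhood of $x$ on which no $\phi_l$ vanishes, then \eqref{eq-moll} shows that
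\[
\chi(D)(\theta u)=\sum_l\chi_l(D)\big((\theta/\phi_l)\,\phi_lu\big)\in W^{r,p}(\RR^n).
\]
By compactness, $\varphi$ is a finite sum of such functions $\theta$, for various $x$. The first assertion follows.

A Cauchy net $(u_{\lambda})$ in $\DD'^{r,p}_L(U)$ has a limit $u$ in $\DD'(U)$. For each $L$-admissible pair, $\chi(D)(\varphi u_{\lambda})$ converges in $W^{r,p}(\RR^n)$, and its limit in $\SSS'(\RR^n)$ is $\chi(D)(\varphi u)$. Hence $u\in\DD'^{r,p}_L(U)$ and $u_{\lambda}\rightarrow u$ in this space.

Finally, let $u\in\DD'^{r,p}_L(U)$. Choose $\theta_j\in\DD(U)$ such that, on each compact subset of $U$, $\theta_j=1$ for large $j$. The smooth functions $u_j:=(\rho_j*(\theta_ju))|_U$ tend to $u$ in $\DD'(U)$. Given an $L$-admissible $(\varphi,\chi)$, compactness provides an $L$-admissible $(\phi,\psi)$ with $\phi=1$ near $\supp\varphi$ and $\chi\prec\psi$. Then $\psi(D)(\phi u)\in W^{r,p}(\RR^n)$ by the first assertion, and $\varphi u_j=\varphi(\rho_j*(\phi u))$ for large $j$. Thus \eqref{eq-moll} with $v=\phi u$ gives $\|\chi(D)(\varphi(u_j-u))\|_{r,p}\rightarrow0$.
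\end{proof}

\section{The pullback on $\DD'^{r,p}_L$ by smooth maps of rank at least $k$}

In this section $k$ is an integer with $0\leq k\leq\min\{m,n\}$, and we consider $r_1,r_2\in\RR$ such that
\begin{equation}\label{eq-exp}
\min\{r_2,\,r_2-r_1\}>(n-k)/p,\qquad\mbox{or}\qquad k=n\ \mbox{ and }\ r_2\geq r_1.
\end{equation}
We first verify the hypothesis \eqref{eq-sob}, in which no wave front sets occur.

\begin{lemma}\label{lem-sob}
Let $f:O\rightarrow\RR^n$ be smooth with $\rank f'(x)\geq k$ for all $x\in O$, and assume \eqref{eq-exp}. Then \eqref{eq-sob} holds for every $\varphi\in\DD(O)$.
\end{lemma}

\begin{proof}
Write $T_{\varphi}v:=\varphi f^*v$. If $k<n$, put $s:=r_2-\max\{r_1,0\}$, so that $s>(n-k)/p$. If $k=n$, put $s:=0$. Consider the statement
\begin{itemize}
\item[$(A_r)$] for every $\varphi\in\DD(O)$ there is $C>0$ with $\|T_{\varphi}v\|_{r,p}\leq C\|v\|_{r+s,p}$, $v\in\SSS(\RR^n)$.
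\end{itemize}
As $r_2-s\geq r_1$, the lemma follows from $(A_{r_2-s})$. It is therefore enough to prove $(A_r)$ for all $r\geq0$ and, when $k=n$, for all $r\in\RR$. By \eqref{eq-interp}, we may assume that $r$ is an integer.

\underline{The case $r=0$.} By a partition of unity, the inverse function theorem and permutations of the coordinates, we may assume that
\[
x\mapsto(f_1(x),\ldots,f_k(x),x_{k+1},\ldots,x_m)
\]
is a diffeomorphism on a neighbourhood of $\supp\varphi$. Write $y=(y',y'')\in\RR^k\times\RR^{n-k}$ and $Mv(y'):=\sup_{y''}|v(y',y'')|$; here $\RR^0$ is a point of mass $1$. Since $|v(f(x))|\leq Mv(f_1(x),\ldots,f_k(x))$, changing variables gives
\[
\|T_{\varphi}v\|_{L^p(\RR^m)}\leq C\|Mv\|_{L^p(\RR^k)}.
\]
For $k=n$ this is $(A_0)$. Let $k<n$, set $h:=\langle D\rangle^sv$, and let $H^d_t(z):=(4\pi t)^{-d/2}e^{-|z|^2/(4t)}$ be the heat kernel on $\RR^d$. The gamma integral $\langle\eta\rangle^{-s}=c_s\int_0^{\infty}t^{s/2-1}e^{-t}e^{-t|\eta|^2}dt$ shows that
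\[
v=c_s\int_0^{\infty}t^{s/2-1}e^{-t}\,H^n_t*h\,dt.
\]
Since $H^n_t=H^k_t\otimes H^{n-k}_t$, H\"older's inequality in the last $n-k$ variables gives
\[
M(H^n_t*h)\leq\|H^{n-k}_t\|_{L^q}\,H^k_t*\widetilde{h},\quad\mbox{where}\quad\widetilde{h}(y'):=\|h(y',\cdot)\|_{L^p(\RR^{n-k})}.
\]
Now $\|H^{n-k}_t\|_{L^q}=Ct^{-(n-k)/(2p)}$, $\|H^k_t\|_{L^1}=1$ and $\|\widetilde{h}\|_{L^p}=\|v\|_{s,p}$. By Minkowski's and Young's inequalities,
\[
\|Mv\|_{L^p(\RR^k)}\leq C\|v\|_{s,p}\int_0^{\infty}t^{\frac{1}{2}\left(s-\frac{n-k}{p}\right)-1}e^{-t}dt,
\]
and the integral is finite because $s>(n-k)/p$.

\underline{From $r$ to $r+1$.} This follows from \eqref{eq-norms} and the chain rule
\[
\partial_jT_{\varphi}v=T_{\partial_j\varphi}v+\sum_{l=1}^nT_{\varphi\partial_jf_l}\partial_lv.
\]

\underline{From $r$ to $r-1$, when $k=n$.} The matrix $(b_{jl}):={}^tf'\,(f'\;{}^tf')^{-1}$ is a smooth right inverse of $f'$. Hence $f^*\partial_lh=\sum_jb_{jl}\partial_jf^*h$ for $h\in\SSS(\RR^n)$, and so
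\[
T_{\varphi}\partial_lh=\sum_{j=1}^m\big(\partial_jT_{\varphi b_{jl}}h-T_{\partial_j(\varphi b_{jl})}h\big).
\]
Thus $(A_r)$ and \eqref{eq-norms} imply $\|T_{\varphi}\partial_lh\|_{r-1,p}\leq C\|h\|_{r,p}$. Writing $v=g-\sum_l\partial_l(\partial_lg)$ with $g:=\langle D\rangle^{-2}v$, we obtain
\[
\|T_{\varphi}v\|_{r-1,p}\leq C\Big(\|g\|_{r,p}+\sum_{l=1}^n\|\partial_lg\|_{r,p}\Big)\leq C\|g\|_{r+1,p}=C\|v\|_{r-1,p}.\qedhere
\]
\end{proof}

The pullback theorem now only requires a choice of cut-offs.

\begin{theorem}\label{thm-main}
Let $O\subseteq\RR^m$ and $U\subseteq\RR^n$ be open, let $1<p<\infty$, and let $f:O\rightarrow U$ be smooth with $\rank f'(x)\geq k$ for all $x\in O$. Let $L$ be closed and conic in $U\times(\RR^n\backslash\{0\})$, with $L\cap\mathcal{N}_f=\emptyset$. If $r_2-r_1>(n-k)/p$ and $r_2>(n-k)/p$, then $f^*:\mathcal{C}^{\infty}(U)\rightarrow\mathcal{C}^{\infty}(O)$ has a unique continuous extension
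\[
f^*:\DD'^{r_2,p}_L(U)\rightarrow\DD'^{r_1,p}_{f^*L}(O).
\]
If $f$ is a submersion, the same holds for all real $r_2\geq r_1$.
\end{theorem}

\begin{remark}
For maps of constant rank $k\geq1$, this is \cite[Theorem 4.4]{PPT}. The choice $k=0$ is allowed for every smooth map, and it gives the $L^p$ version of the part of \cite[Theorem 3.21]{PP} which has no rank assumption.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-space}, $\mathcal{C}^{\infty}(U)$ is dense in the source space and the target space is complete (and Hausdorff). So it suffices to bound each defining seminorm of $f^*u$, for $u\in\mathcal{C}^{\infty}(U)$, by a continuous seminorm of $u$ in $\DD'^{r_2,p}_L(U)$.

Each defining seminorm of the target has the form $g\mapsto\mathfrak{q}(\varphi g)$ with $\varphi\in\DD(O)$. Here either $(\mathfrak{q},G)$ is of type $(a)$ and $\varphi=1$ on the supports of all elements of $B$, or it is of type $(b)$ and $(\varphi,\chi)$ is $f^*L$-admissible. Since $L\cap\mathcal{N}_f=\emptyset$, in both cases
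\begin{equation}\label{eq-sep}
x\in\supp\varphi,\ (f(x),\eta)\in L\quad\Longrightarrow\quad{}^tf'(x)\eta\notin G.
\end{equation}

Fix $x_0\in\supp\varphi$. By \eqref{eq-sep}, the compact sets
\[
\{\eta\in\mathbb{S}^{n-1}\,|\,(f(x_0),\eta)\in L\}\quad\mbox{and}\quad\{\eta\in\mathbb{S}^{n-1}\,|\,{}^tf'(x_0)\eta\in G\}
\]
are disjoint. Choose $a\in\mathcal{C}^{\infty}(\mathbb{S}^{n-1})$ equal to $0$ near the first and to $1$ near the second. Let $\psi\in\XX_0(\RR^n)$ be the product of $a(\eta/|\eta|)$ and a smooth function which vanishes near $0$ and equals $1$ for $|\eta|\geq1$. Set $V:=\{0\}\cup\RR_+\supp(1-a)$, so that $\psi=1$ outside the union of $V$ and the unit ball. As $\supp a$ is compact and $L$ is closed, there is $\phi\in\DD(U)$, equal to $1$ near $f(x_0)$, such that $(\phi,\psi)$ is $L$-admissible. As $\supp(1-a)$ is compact and $G$ is closed, $x_0$ has an open neighbourhood $O_0\subseteq O$ such that
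\[
\phi(f(x))=1\quad\mbox{and}\quad{}^tf'(x)\eta\notin G,\qquad x\in O_0,\ \eta\in V\backslash\{0\}.
\]

Finitely many such neighbourhoods cover $\supp\varphi$. By a partition of unity and the triangle inequality for $\mathfrak{q}$, we may assume that $\supp\varphi\subseteq O_0$. Then $\varphi f^*u=\varphi f^*(\phi u)$, and Lemmas \ref{lem-sob} and \ref{lem-split} give
\[
\mathfrak{q}(\varphi f^*u)\leq C\|\psi(D)(\phi u)\|_{r_2,p}+\int_{\RR^n}w(\eta)|\FF(\phi u)(\eta)|d\eta,\quad u\in\mathcal{C}^{\infty}(U).
\]
The first term is a multiple of a defining seminorm of $\DD'^{r_2,p}_L(U)$. The second is at most
\[
C\sup_{\eta\in\RR^n}|\langle u,\theta_{\eta}\rangle|,\quad\mbox{where}\quad\theta_{\eta}(y):=\langle\eta\rangle^{n+1}w(\eta)\phi(y)e^{-iy\eta}.
\]
Since $w$ decreases rapidly, $\{\theta_{\eta}\,|\,\eta\in\RR^n\}$ is bounded in $\DD(U)$. Hence this supremum is a continuous seminorm on $\DD'(U)$, and the theorem follows.
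\end{proof}

The rank and the exponents entered the last proof only through Lemma \ref{lem-sob}. The conclusion therefore holds for any $f$, $r_1$ and $r_2$ which satisfy \eqref{eq-sob} for all $\varphi\in\DD(O)$, and sharper Sobolev estimates carry over at no cost. For example, let $f$ have constant rank $k$ with $1\leq k<n$, and let $1<p\leq2$ and $r_1=r_2-(n-k)/p>0$. Locally, $f$ is a submersion into $\RR^k$, followed by the inclusion $\RR^k\rightarrow\RR^n$ and a diffeomorphism. Lemma \ref{lem-sob} handles the first and the last map without loss. Restriction maps $W^{r_2,p}(\RR^n)$ continuously into the Besov space $B^{r_1}_{p,p}(\RR^k)$, which imbeds in $W^{r_1,p}(\RR^k)$ when $p\leq2$ \cite[Theorems 6.6.1 and 6.4.4]{BL}. So the theorem also holds at this endpoint, as was known for $p=2$ from \cite[Theorem 3.21]{PP}.

\end{document}
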